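\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem-intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\lin}[1]{\ku\langle #1\rangle}
\newcommand{\stp}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
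\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Vect}{Vec}

\begin{document}

\title{On the coradical filtration of Frobenius tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Cuadra and Etingof proved that a tensor category with enough injective objects has finite coradical filtration, provided that it has subexponential growth. It is shown that the conclusion fails without the growth hypothesis, over every algebraically closed field, even for symmetric categories. In characteristic zero, a single symmetric Frobenius tensor category is constructed in which every finite dimensional algebra is a quotient of the endomorphism algebra of an injective object. It comes from a general procedure that turns a split Frobenius tensor category over a finite field into a Frobenius tensor category in characteristic zero. The result of this procedure has finite coradical filtration only when the original category is semisimple.
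\end{abstract}

\maketitle

\section*{Introduction}

A Hopf algebra has a nonzero integral exactly when its category of finite dimensional comodules has enough injective objects \cite{L}. The second condition makes sense in any tensor category, and the tensor categories that satisfy it are called \emph{Frobenius}. They include all finite and all semisimple tensor categories, as well as the representation categories of quantum groups at roots of unity.

Radford \cite{R} showed that a Hopf algebra with nonzero integral has finite coradical filtration when its coradical is a Hopf subalgebra. Andruskiewitsch and D\u{a}sc\u{a}lescu \cite{AD} conjectured that the last assumption is superfluous. The conjecture was proved by Andruskiewitsch, Cuadra and Etingof, who also gave it the following categorical form \cite[Theorem 2.5 and Corollary 2.8]{ACE}.

\begin{theorem-intro}\label{th:ace}
In a Frobenius tensor category of subexponential growth, the indecomposable injective objects have bounded length. In particular, the coradical filtration is finite.
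\end{theorem-intro}

The growth hypothesis is automatic for comodules. It serves to bound the length of $S\otimes X$ independently of the simple object $S$, and it is observed in \cite{ACE} that such a bound is equivalent to it. This leaves open whether enough injectives alone force the coradical filtration to be finite. The standard examples of faster growth suggest that they do. The abelian envelope of Deligne's category $\Rep(S_d)$ \cite{CO} and the circular Delannoy category in characteristic zero \cite{HSS2} are Frobenius, and both have Loewy length three. Our first main result settles the question in the negative; we know of no earlier counterexample.

\begin{theorem-intro}\label{th:main}
Over every algebraically closed field there is a symmetric Frobenius tensor category whose coradical filtration is infinite.
\end{theorem-intro}

In characteristic zero much more is true. Under the hypothesis of Theorem \ref{th:ace}, the local algebras $\End(E)$, with $E$ indecomposable injective, have bounded dimension. Our second main result says that, without that hypothesis, their quotients are subject to no restriction at all.

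\begin{theorem-intro}\label{th:univ}
Let $\ku$ be algebraically closed of characteristic zero. There is a symmetric Frobenius tensor category $\U$ over $\ku$, generated by one object, such that every finite dimensional $\ku$-algebra $\Lambda$ is a quotient of $\End(E)$ for some injective object $E\in\U$. If $\Lambda$ is local, then $E$ can be chosen indecomposable.
\end{theorem-intro}

Thus every finite abelian category over $\ku$ is a full subcategory, closed under subquotients, of a Serre quotient of $\U$. The category $\U$ is obtained from the representations of a group of order $2\cdot 3^6$ over $\F_3$, by a construction that changes the characteristic. Call a tensor category over a finite field $\F$ \emph{split} if all its simple objects have endomorphism algebra $\F$.

\begin{theorem-intro}\label{th:lin}
Let $\ku$ be algebraically closed of characteristic zero and let $\C$ be a split Frobenius tensor category over a finite field. There are a Frobenius tensor category $\Lin(\C)$ over $\ku$ and a monoidal functor $h:\C\to\Lin(\C)$ such that:
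\begin{enumerate}
\item[(i)] $\Hom(h_X,h_Y)$ has a basis indexed by the lines of $\Hom_\C(X,Y)$.
\item[(ii)] If $\C$ is braided or symmetric, then so is $\Lin(\C)$.
\item[(iii)] The coradical filtration of $\Lin(\C)$ is finite if and only if $\C$ is semisimple.
\end{enumerate}
\end{theorem-intro}

So the failure of finiteness is not an isolated accident: every non semisimple $\C$ produces it.

\smallbreak
For semisimple symmetric $\C$, this linearization is due to Snowden \cite{Sn1}, see also \cite[1.3]{Sn2}, who used it to obtain semisimple categories of doubly exponential growth. His construction and ours rest on the semisimplicity of the monoid algebra of matrices over a finite field \cite{OP,Ko,Ku}. For finite $\C$, the abelian category underlying $\Lin(\C)$ is a direct factor of a category of generic representations of a finite ring. Those were studied, as abelian categories, by Djament and Gaujal \cite{DG}.

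The tensor structure is provided by a criterion proved in Section \ref{sec:criterion}. It is a variant of the splitting ideal method of \cite{BEO,Co}; related criteria appear in \cite{FLP,FG}. We apply it to linearizations in Section \ref{sec:lin} and complete the proof of Theorem \ref{th:lin} in Section \ref{sec:infinite}. Theorem \ref{th:univ} is proved in Section \ref{sec:univ}. The idea there is to compute a quotient of an algebra of double cosets as a Hall algebra \cite{Ri}, as one does classically over a discrete valuation ring \cite[Chapter V]{Ma}.

Section \ref{sec:positive} deals with positive characteristic, where the example is the circular Delannoy category. This category is due to Harman and Snowden \cite{HS}, and \cite{HSS2} describes it in characteristic zero. What we add is the lower bound on its Loewy length. We do not know whether Theorem \ref{th:univ} has an analogue in positive characteristic. Our examples are not categories of comodules, so the question in \cite{ACE} on co-Frobenius Hopf algebras as extensions is not addressed.

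\subsection*{Preliminaries}
The field $\ku$ is algebraically closed. A \emph{tensor category} over a field is an essentially small abelian rigid monoidal category, with bilinear tensor product, finite dimensional Hom spaces and objects of finite length, such that $\End(\one)$ is the ground field. We follow the conventions of \cite{EGNO} for duals. It has \emph{subexponential growth} if for each $X$ the length $\ell(X^{\otimes n})$ is at most $K^n$ for some $K$.

Having enough injectives is equivalent to having enough projectives. In that case the two classes coincide, and they are stable under duals and under tensoring with any object \cite[Propositions 2.1 and 2.3]{EO}. The proofs of these facts work over any field. We write $E(S)$ for the injective hull of $S$ and $\ell\ell(X)$ for the Loewy length of $X$. The coradical filtration of a category is finite when $\ell\ell$ is bounded on it.

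We shall estimate Loewy lengths as follows. Let $E$ be projective. An element of $\rad\End(E)$ maps $E$ into $\rad E$, and hence $\rad^iE$ into $\rad^{i+1}E$. Since a surjection of finite dimensional algebras maps the radical onto the radical, we get:
\begin{equation}\tag{$*$}\label{eq:loewy}
\text{if $\End(E)$ has a quotient $\Lambda$ with $(\rad\Lambda)^n\neq0$, then $\ell\ell(E)>n$.}
\end{equation}

\section{A construction of Frobenius tensor categories}\label{sec:criterion}

The $\ku$-linear categories of this section are essentially small and have finite dimensional Hom spaces, but need not be additive. For such a category $\X$, let $\Mod\X$ be the category of $\ku$-linear contravariant functors from $\X$ to all vector spaces. We call $\X$ \emph{presemisimple} if its additive Karoubi envelope is semisimple. In this case the representable modules have finite length, and every module is a direct summand of a direct sum of representable ones.

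Let $\T$ be a $\ku$-linear rigid monoidal category. Let $\Pc$ be a full subcategory stable under isomorphisms, duals, and tensoring on either side with objects of $\T$. Suppose given a presemisimple category $\Sc$ and a $\ku$-linear functor $\omega:\T\to\Sc$ such that:
\begin{enumerate}
\item[(H1)] $\omega$ has a left adjoint $\omega^l$ and a right adjoint $\omega^r$, both with values in $\Pc$, and every object of $\Pc$ is isomorphic to some $\omega^l(W)$.
\item[(H2)] For each $P\in\Pc$ there is a $\ku$-linear functor $\Theta_P:\Sc\to\Pc$ such that $X\otimes P\simeq\Theta_P(\omega X)$, naturally in $X\in\T$.
\item[(H3)] $\End_\Sc(\omega\one)=\ku$.
\end{enumerate}
For $X\in\T$ let $h_X\in\Mod\Pc$ be the restriction of $\Hom_\T(-,X)$ to $\Pc$. Set $P_0=\omega^l\omega\one$.

\begin{theorem}\label{criterion}
The category $\A$ of objects of finite length in $\Mod\Pc$ is a Frobenius tensor category, and $h:\T\to\A$ is a monoidal functor. For $P\in\Pc$, the object $h_P$ is projective and $\Hom(h_P,h_X)=\Hom_\T(P,X)$. If $\T$ is braided or symmetric, then so is $\A$. Moreover, $\ell(E(\one))$ is at most the length of $\omega P_0$ in the additive Karoubi envelope of $\Sc$.
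\end{theorem}

\begin{proof}
\stp{1} \emph{Finiteness.} The functor $M\mapsto M\circ\omega^l$ from $\Mod\Pc$ to $\Mod\Sc$ is exact, and by (H1) it kills no nonzero object. It sends $h_X$ to $\Hom_\Sc(-,\omega X)$. Hence $h_X\in\A$, and $\ell(h_X)$ is at most the length of $\omega X$.

By Yoneda's lemma, $\Hom(h_P,M)=M(P)$ for $P\in\Pc$. So $h_P$ is projective, and each object of $\A$ is a quotient of a finite sum of such objects. It follows that objects of $\A$ take finite dimensional values and that $\A$ has finite dimensional Hom spaces.

\stp{2} \emph{The monoidal structure.} Give $\Mod\T$ the Day convolution $\star$. It preserves colimits in each variable and makes the Yoneda embedding $X\mapsto y_X$ monoidal. We have
\[
(M\star y_X)(Y)\simeq M(Y\otimes{}^*\!X),\qquad (y_X\star M)(Y)\simeq M(X^*\otimes Y),
\]
because both sides preserve colimits in $M$ and agree on representable modules.

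The restriction $\res:\Mod\T\to\Mod\Pc$ preserves colimits and has a fully faithful left adjoint $j$, the left Kan extension. So it is the localization at the class of morphisms that it inverts. By the formulae above and the stability of $\Pc$, this class is preserved by $-\star y_X$ and $y_X\star-$. Passing to colimits, it is preserved by convolution with any module. The monoidal structure, with its braiding or symmetry if there is one, therefore descends to the localization; compare \cite{Da}.

Explicitly, $M\otimes N=\res(jM\star jN)$. This product preserves colimits in each variable, the functors $\res$ and $h$ are monoidal, and
\begin{equation}\label{eq:shift}
(M\otimes h_X)(Q)\simeq M(Q\otimes{}^*\!X),\qquad (h_X\otimes M)(Q)\simeq M(X^*\otimes Q),
\end{equation}
for $Q\in\Pc$. The subcategory $\A$ is closed under $\otimes$, by right exactness and Step 1.

\stp{3} \emph{$M\otimes h_P$ is projective for all $M\in\Mod\Pc$ and $P\in\Pc$.} By \eqref{eq:shift} and (H2), this module is the restriction to $\Pc$ of $M\circ\Theta_{{}^*\!P}\circ\omega$. The $\Sc$-module $M\circ\Theta_{{}^*\!P}$ is a direct summand of a sum $\bigoplus_a\Hom_\Sc(-,W_a)$. So $M\otimes h_P$ is a direct summand of
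\[
\bigoplus_a\Hom_\Sc(\omega(-),W_a)\simeq\bigoplus_a h_{\omega^r(W_a)}.
\]

\stp{4} \emph{The tensor product is exact.} By \eqref{eq:shift}, tensoring with $h_P$ is exact, and hence so is tensoring with any projective module. The counit $P_0\to\one$ becomes a split epimorphism under $\omega$. Evaluating at the objects $\omega^l(W)$, we see that $h_{P_0}\to h_\one$ is an epimorphism. Thus $M$ is a quotient of $M\otimes h_{P_0}$. The exact functor $-\otimes h_{P_0}$ therefore kills no nonzero object, and so it reflects exactness.

Let $N_\bullet$ be a short exact sequence. The sequence $N_\bullet\otimes M\otimes h_{P_0}$ is exact because $M\otimes h_{P_0}$ is projective. The sequence $M\otimes N_\bullet\otimes h_{P_0}$ is exact because $N_\bullet\otimes h_{P_0}$ is an exact sequence of projectives, and so splits. Hence $N_\bullet\otimes M$ and $M\otimes N_\bullet$ are exact.

\stp{5} \emph{Rigidity and the unit.} Each $h_P$ has duals since $h$ is monoidal. Write $M\in\A$ as the cokernel of $f:A\to B$, where $A$ and $B$ are finite sums of objects $h_P$, and let $K=\Ker(f^*:B^*\to A^*)$. By Step 4, the composite $\one\to B\otimes B^*\to M\otimes B^*$ factors through $M\otimes K$, and $K\otimes B\to B^*\otimes B\to\one$ factors through $K\otimes M$. The two duality identities follow from those of $B$, as $B\to M$ is epic and $K\to B^*$ is monic. The dual on the other side is obtained in the same way.

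Next, $\End(h_\one)$ embeds in $\Hom(h_{P_0},h_\one)=\Hom_\T(P_0,\one)=\End_\Sc(\omega\one)=\ku$. This also shows that $h_\one\neq0$, so $\End(h_\one)=\ku$. Thus $\A$ is a tensor category with enough projectives. Finally, $E(\one)$ is dual to the projective cover of $\one$, which is a direct summand of $h_{P_0}$. The bound on its length follows from Step 1.
\end{proof}

\section{Linearization of tensor categories over finite fields}\label{sec:lin}

In Sections \ref{sec:lin}--\ref{sec:univ} the characteristic of $\ku$ is zero and $\F$ is a field with $q$ elements.

Let $\X$ be an $\F$-linear category with finite Hom sets. We denote by $\lin\X$ the $\ku$-linear category with the same objects, in which the morphisms from $X$ to $Y$ are spanned by symbols $[f]$, $f\in\Hom_\X(X,Y)$, subject to
\[
[0]=0,\qquad [\lambda f]=[f]\quad(\lambda\in\F^\times).
\]
Composition is $[g][f]=[gf]$. This space of morphisms has a basis indexed by the lines of $\Hom_\X(X,Y)$. The construction carries $\F$-linear functors, natural isomorphisms and adjunctions to $\ku$-linear ones. It also carries over monoidal structures, duals, braidings and symmetries. It does not preserve direct sums, but it preserves retracts.

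We need one external result: \emph{the monoid algebra $\ku[M_n(\F)]$ of $n\times n$ matrices under multiplication is semisimple for every $n$} \cite{OP,Ko}. The next lemma is the form given to it by Kuhn \cite{Ku}.

\begin{lemma}\label{kuhn}
Let $I$ be a set and $\V$ the category of finite dimensional $I$-graded $\F$-vector spaces. Then $\lin\V$ is presemisimple.
\end{lemma}

\begin{proof}
The endomorphism algebra of $V$ in $\lin\V$ is a quotient of the finite tensor product $\bigotimes_i\ku[\End(V_i)]$, so it is semisimple. Any finite family of objects consists of retracts of a single $V$. Hence every endomorphism algebra in the additive Karoubi envelope is a corner of a matrix algebra over a semisimple algebra. All these algebras are thus semisimple, and so is the envelope.
\end{proof}

Let $\C$ be a split Frobenius tensor category over $\F$, and $\Pc$ its subcategory of projective objects. Let $S_i$, $i\in I$, be its simple objects, with projective covers $P_i$ and injective hulls $E_i$. Consider the exact functor
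\[
\omega:\C\to\V,\qquad \omega(X)=(\Hom(P_i,X))_{i\in I}.
\]

\begin{proposition}\label{hyp}
The categories $\lin\Pc\subset\lin\C$ and the functor $\omega:\lin\C\to\lin\V$ satisfy \textup{(H1)--(H3)}.
\end{proposition}

\begin{proof}
It is enough to establish (H1) and (H2) over $\F$. We use twice that a natural transformation between exact functors on $\C$ is invertible if it is invertible on the simple objects.

The left adjoint of $\omega$ is $\omega^l(W)=\bigoplus_iW_i\otimes_\F P_i$, and every projective is of this form. Choose a linear form $\tau_i$ on $\Hom(P_i,E_i)$ that does not vanish on the composite $P_i\to S_i\to E_i$. The pairing $(g,f)\mapsto\tau_i(gf)$ gives a natural map $\Hom(X,E_i)\to\Hom(P_i,X)^*$. It is invertible for simple $X$, hence for all $X$. So $\omega^r(W)=\bigoplus_iW_i\otimes_\F E_i$ is right adjoint to $\omega$. This proves (H1).

Let $P\in\Pc$ and put $\Theta_P(W)=\bigoplus_iW_i\otimes_\F(S_i\otimes P)$. Since $S_i\otimes P$ is projective, $P_i\otimes P\to S_i\otimes P$ has a section $s_i$. The linear maps
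\[
\Hom(P_i,X)\to\Hom(S_i\otimes P,X\otimes P),\qquad f\mapsto(f\otimes\id_P)s_i,
\]
define a natural morphism $\Theta_P(\omega X)\to X\otimes P$. It is invertible for simple $X$, hence for all $X$. This proves (H2). Finally, $\omega\one$ is one dimensional, which gives (H3).
\end{proof}

\begin{definition}
The \emph{linearization} $\Lin(\C)$ is the Frobenius tensor category that Theorem \ref{criterion} attaches to these data.
\end{definition}

Part (ii) of Theorem \ref{th:lin} is contained in Theorem \ref{criterion}. Part (i) is the following statement.

\begin{proposition}\label{ff}
The functor $h:\lin\C\to\Lin(\C)$ is fully faithful.
\end{proposition}

\begin{proof}
Take a projective presentation $Q\xrightarrow{d}P\to X\to0$ in $\C$. A morphism from a projective object to $X$ lifts to $P$, and two lifts differ by a morphism that factors through $d$. Hence $h_X$ is the cokernel of
\[
[(\id,d)]-[(\id,0)]:h_{P\oplus Q}\to h_P.
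\]
So $\Hom(h_X,h_Y)$ consists of the sums $\sum c_f[f]$, over representatives $f$ of the lines of $\Hom(P,Y)$, such that $\sum c_f[(f,fd)]=\sum c_f[(f,0)]$. The lines spanned by the $(f,fd)$ are pairwise distinct, and such a line occurs on the right only if $fd=0$. The condition thus says that $c_f=0$ unless $f$ factors through $X$.
\end{proof}

\begin{remark}\label{generator}
1. For $X=\one\oplus\one$ in $\C$, the algebra $\End(h_X^{\otimes n})$ has dimension at least $q^{4^n-1}$. So $\Lin(\C)$ never has subexponential growth.

2. If $I$ is finite, then $\Lin(\C)$ is generated by one object. Indeed, put $P=\bigoplus_iP_i$. For $Q\neq0$ we have $\Hom(P\otimes Q,S_i)=\Hom(P,S_i\otimes Q^*)\neq0$ for all $i$, so $P$ is a direct summand of $P\otimes Q$. Therefore every projective of $\C$ is a direct summand of a tensor power of $P\oplus P$. It follows that every object of $\Lin(\C)$ is a quotient of a sum of tensor powers of $h_{P\oplus P}$.
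\end{remark}

\section{The coradical filtration of a linearization is infinite}\label{sec:infinite}

We keep the notation of Section \ref{sec:lin} and identify $V\in\V$ with the projective object $\bigoplus_iV_i\otimes_\F P_i$. Since $\C$ is split,
\[
\Hom(P_i,P_j)=\delta_{ij}\,\F\id\,\oplus\,\rad(P_i,P_j).
\]
Put $J_{ij}=\rad(P_i,P_j)/\rad^2(P_i,P_j)$; this space is dual to $\Ext^1(S_j,S_i)$. In the quotient category $\overline\Pc=\Pc/\rad^2$, a morphism $f:V\to W$ is a pair $(f_0,f_1)$, where $f_0$ is a graded linear map and $f_1\in\bigoplus_{i,j}\Hom(V_i,W_j)\otimes J_{ij}$. Composition is
\[
(g_0,g_1)(f_0,f_1)=(g_0f_0,\ g_0f_1+g_1f_0).
\]

Fix a linear form $a$ on $\bigoplus_{i,j}J_{ij}$. Applying it to $f_1$ gives a linear map $A_f:V\to W$, not necessarily graded, and
\begin{equation}\label{eq:leibniz}
A_{gf}=g_0A_f+A_gf_0.
\end{equation}
Set $K(f)=\Ker f_0$, $C(f)=\Coker f_0$ and $c(f)=\dim K(f)$.

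\begin{definition}
Let $\dim V=\dim W$. A morphism $f:V\to W$, in $\Pc$ or in $\overline\Pc$, is \emph{regular} if the map $K(f)\to C(f)$ induced by $A_f$ is bijective.
\end{definition}

\begin{lemma}\label{regular}
Let $f:U\to V$ and $g:V\to W$ be morphisms between objects of the same dimension. If $gf$ is regular, then $f$ and $g$ are regular and $c(gf)=c(f)+c(g)$. Moreover, the sequences
\begin{gather*}
0\to K(f)\to K(gf)\xrightarrow{f_0}K(g)\to0,\\
0\to C(f)\xrightarrow{g_0}C(gf)\to C(g)\to0
\end{gather*}
are exact.
\end{lemma}

\begin{proof}
Let $t$ be a variable and $D:U\to V$ any linear map. Choose bases in which $f_0=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Then $\det(f_0+tA_f+t^2D)$ is divisible by $t^{c(f)}$, and the coefficient of $t^{c(f)}$ is the determinant of the induced map $K(f)\to C(f)$. So this polynomial vanishes at $0$ to order at least $c(f)$, with equality exactly when $f$ is regular.

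Let $v(f)$ and $v(g)$ be the orders of vanishing of $\det(f_0+tA_f)$ and $\det(g_0+tA_g)$. By \eqref{eq:leibniz},
\[
(g_0+tA_g)(f_0+tA_f)=g_0f_0+tA_{gf}+t^2A_gA_f.
\]
As $gf$ is regular, we obtain
\[
c(gf)=v(g)+v(f)\ge c(g)+c(f)\ge c(gf).
\]
Equality holds throughout, which proves the first assertion. It also means that the connecting map $K(g)\to C(f)$ in the kernel-cokernel sequence of $g_0f_0$ is zero. This gives the two exact sequences.
\end{proof}

We can now prove part (iii) of Theorem \ref{th:lin}, and with it Theorem \ref{th:main} in characteristic zero.

\begin{theorem}\label{dichotomy}
If $\C$ is semisimple, then so is $\Lin(\C)$. Otherwise $\Lin(\C)$ has projective objects of arbitrarily large Loewy length.
\end{theorem}

\begin{proof}
If $\C$ is semisimple, then $h_\one$ is projective, and so is every object of $\Lin(\C)$.

Assume that $\C$ is not semisimple. Then some $J_{ij}$ is nonzero, and we choose $a$ and $\nu\in\rad(P_i,P_j)$ with $a(\nu)=1$. Fix $n\geq1$ and put
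\[
Q_m=P_j^{\oplus m}\oplus P_i^{\oplus(n-m)},\qquad E=\bigoplus_{m=0}^nh_{Q_m}.
\]
The algebra $\End(E)$ has a basis formed by the lines of the spaces $\Hom(Q_m,Q_{m'})$. By Lemma \ref{regular}, the lines of non regular morphisms span a two-sided ideal, and the quotient $\Lambda$ is graded by $c$. The part of $\Lambda$ of positive degree is a nilpotent ideal, so it lies in $\rad\Lambda$.

Let $f_m:Q_{m-1}\to Q_m$ be $\nu$ on the $m$-th summand and the identity on the others. It is regular with $c(f_m)=1$. The composite $f_n\cdots f_1=\nu^{\oplus n}$ is also regular. Thus $(\rad\Lambda)^n\neq0$, and $\ell\ell(E)>n$ by \eqref{eq:loewy}.
\end{proof}

\section{A Frobenius tensor category involving every finite dimensional algebra}\label{sec:univ}

Let $\F=\F_3$ and $G=\F^6\rtimes C_2$, where the generator of $C_2$ acts by the diagonal matrix with entries $1,1,1,-1,-1,-1$. We take
\[
\C=\Rep_\F(G),\qquad\U=\Lin(\C).
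\]
The simple objects of $\C$ are the two characters $S_+$ and $S_-$ of $C_2$, so $\C$ is split. By Theorem \ref{th:lin} and Remark \ref{generator}, $\U$ is a symmetric Frobenius tensor category generated by one object.

The four spaces $\Ext^1(S_i,S_j)=\Hom_{C_2}(\F^6,\Hom(S_i,S_j))$ have dimension three. Choose a basis in each $J_{ij}$. The objects of $\overline\Pc$ are then the graded spaces $V=V_+\oplus V_-$, and a morphism $V\to W$ is a quadruple
\[
f=(f_0;A_f,B_f,Z_f),
\]
where $f_0$ is a graded linear map and $A_f,B_f,Z_f$ are arbitrary linear maps. Each of the last three obeys \eqref{eq:leibniz}. Regularity refers to $A_f$. Until the proof of Theorem \ref{path}, all morphisms are taken in $\overline\Pc$.

\subsection{Regular morphisms as modules}
Consider the $\F$-algebra
\[
\Gamma=\F\langle b,z,e,e'\rangle/(e^2-e,\ e'^2-e').
\]
Let $f:V\to W$ be regular. Identify the graded spaces $K(f)$ and $C(f)$, as ungraded spaces, by means of $A_f$. The resulting space is a $\Gamma$-module $M(f)$. Here $b$ and $z$ act by the maps induced by $B_f$ and $Z_f$, while $e$ and $e'$ are the projections onto $K(f)_+$ and $C(f)_+$ given by the two gradings. For a finite dimensional $\Gamma$-module $M$ put $\delta(M)=\rk e'-\rk e$. As $f_0$ is graded,
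\begin{equation}\label{eq:delta}
\delta(M(f))=\dim W_+-\dim V_+.
\end{equation}

Conversely, let $M'$ and $M''$ denote $M$ with the gradings defined by $e$ and by $e'$. Then $\varphi_M=(0;\id,b,z):M'\to M''$ is regular, and $M(\varphi_M)=M$.

\begin{lemma}\label{modules}
Let all the sources and targets below have the same dimension.
\begin{enumerate}
\item[(i)] If $gf$ is regular, there is an exact sequence of $\Gamma$-modules
\[
0\to M(f)\to M(gf)\to M(g)\to0.
\]
\item[(ii)] Two regular morphisms $V\to W$ lie in the same orbit of $\Aut W\times\Aut V$ if and only if their modules are isomorphic.
\item[(iii)] If $f$ is regular and $M_1$ is a submodule of $M(f)$, there is a factorization $f=f''f'$, through an object of that same dimension, with $M(f')\simeq M_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two sequences of Lemma \ref{regular} are graded. By \eqref{eq:leibniz}, the maps induced by $A$ form a morphism from the first to the second, and so do those induced by $B$ and by $Z$.

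(ii) An isomorphism has zero module, so (i) shows that $M(f)$ depends only on the orbit of $f$. For the converse, choose graded decompositions $V=U\oplus K(f)$ and $W=f_0(U)\oplus C(f)$, and write $f=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\eta\end{smallmatrix}\right)$. The morphism $\alpha$ is invertible, and $\beta,\gamma,\eta$ lie in the radical. Row and column operations transform $f$ into $\alpha\oplus(\eta-\gamma\alpha^{-1}\beta)$, and $\gamma\alpha^{-1}\beta=0$ in $\overline\Pc$. Thus, up to isomorphisms of the source and the target,
\begin{equation}\label{eq:normal}
f=\id_U\oplus\,\varphi_{M(f)}.
\end{equation}
The isomorphism class of $U$ is determined by those of $V$ and $M(f)$, which proves (ii).

(iii) By \eqref{eq:normal} we may assume that $f=\varphi_M$. Since $M_1$ is stable under $e$ and $e'$, there are graded decompositions $M'=M_1'\oplus K$ and $M''=M_1''\oplus C$. With respect to them,
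\[
\varphi_M=\begin{pmatrix}\varphi_{M_1}&y\\0&x\end{pmatrix}
=\begin{pmatrix}\id&y\\0&x\end{pmatrix}\begin{pmatrix}\varphi_{M_1}&0\\0&\id\end{pmatrix}.
\]
This is the required factorization, through $M_1''\oplus K$.
\end{proof}

\subsection{Path algebras}
Let $\Delta$ be a finite quiver with vertices $1,\dots,r$; loops and multiple arrows are allowed. Paths are composed from right to left. For $N\geq1$ let $\ku\Delta_{\le N}$ be the quotient of the path algebra by the paths of length greater than $N$.

\begin{theorem}\label{path}
There are projective objects $T_1,\dots,T_r$ in $\U$ and a surjective algebra map $\End(\bigoplus_vT_v)\to\ku\Delta_{\le N}$ that sends $\id_{T_v}$ to the trivial path at $v$.
\end{theorem}

\begin{proof}
\stp{1} \emph{A uniserial module for each path.} Take $d\geq r$ large enough to assign to the arrows $\alpha$ pairwise distinct monic irreducible polynomials $\pi_\alpha\in\F[t]$ of degree $d$. For $\alpha:v\to w$ define a $\Gamma$-module $M_\alpha=\F^d$ as follows: $b$ is the companion matrix of $\pi_\alpha$, $z=0$, and $e,e'$ are any idempotents with $\rk e'-\rk e=w-v$. These modules are simple and pairwise non isomorphic.

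For a path $p=\alpha_m\cdots\alpha_1$ let $M_p=M_{\alpha_1}\oplus\dots\oplus M_{\alpha_m}$, with $b,e,e'$ acting on each summand separately. Let $z$ kill the first summand and map every other summand identically onto the preceding one. For a trivial path, $M_p=0$.

As $z$ is nilpotent, a nonzero submodule of $M_p$ meets $\Ker z=M_{\alpha_1}$, and so contains it. By induction, the submodules of $M_p$ are exactly the $M_{p_1}$ with $p=p_2p_1$, and $M_p/M_{p_1}\simeq M_{p_2}$. In particular, $M_p$ determines the sequence of arrows of $p$. If $p$ goes from $v$ to $w$, then $\delta(M_p)=w-v$.

\stp{2} \emph{An orbit for each path.} For a vertex $v$ let $Q_v$ be the graded space with
\[
\dim(Q_v)_+=Nd+v,\qquad\dim(Q_v)_-=Nd+r-v.
\]
All the $Q_v$ have the same dimension. Let $p$ be a path from $v$ to $w$ of length at most $N$. Since $\dim M_p\le Nd$, we can write $Q_v\simeq U\oplus M_p'$, and then $U\oplus M_p''\simeq Q_w$. So there are regular morphisms $Q_v\to Q_w$ with module $M_p$. By Lemma \ref{modules} (ii) they form a single orbit $O_p$ of $\Aut Q_w\times\Aut Q_v$. Different paths give different orbits, and the trivial path at $v$ gives $\Aut Q_v$. We claim:
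\begin{enumerate}
\item[(a)] If $f:Q_v\to Q_u$ and $g:Q_u\to Q_w$ satisfy $gf\in O_p$, then $f\in O_{p_1}$ and $g\in O_{p_2}$ for some decomposition $p=p_2p_1$.
\item[(b)] For every decomposition $p=p_2p_1$ there are $f\in O_{p_1}$ and $g\in O_{p_2}$ with $gf\in O_p$.
\end{enumerate}

For (a), Lemma \ref{modules} (i) and Step 1 give $p=p_2p_1$ with $M(f)\simeq M_{p_1}$ and $M(g)\simeq M_{p_2}$. By \eqref{eq:delta}, $\delta(M_{p_1})=u-v$, so $p_1$ ends at $u$.

For (b), apply Lemma \ref{modules} (iii) to an element of $O_p$ and the submodule $M_{p_1}$. By \eqref{eq:delta}, the intermediate object is isomorphic to $Q_u$, where $u$ is the end of $p_1$. Now (a) applies, and it yields the given decomposition because $M(f)\simeq M_{p_1}$.

\stp{3} \emph{The algebra of orbits.} View $Q_v$ as an object of $\Pc$. Let $\varepsilon_v\in\End(h_{Q_v})$ be the average of the $[x]$ over $x\in\Aut_\Pc(Q_v)$. It is an idempotent, and we let $T_v$ be its image. The functor $\Pc\to\overline\Pc$ is surjective on morphisms and on automorphism groups. Hence $\End(\bigoplus_vT_v)$ maps onto
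\[
\mathcal H=\bigoplus_{v,w}\ \overline\varepsilon_w\,\Hom_{\lin{\overline\Pc}}(Q_v,Q_w)\,\overline\varepsilon_v,
\]
where $\overline\varepsilon_v$ is the average over the automorphism group of $Q_v$ in $\overline\Pc$.

For $f:Q_v\to Q_w$ put $\langle f\rangle=\overline\varepsilon_w[f]\overline\varepsilon_v$. This element depends only on the orbit of $f$, and the nonzero orbits give a basis of $\mathcal H$. If $f$ has target $Q_u$ and $g$ has source $Q_u$, then
\begin{equation}\label{eq:product}
\langle g\rangle\langle f\rangle=\frac1{|\Aut Q_u|}\sum_{x\in\Aut Q_u}\langle gxf\rangle.
\end{equation}
By (a) and \eqref{eq:product}, the orbits different from all the $O_p$ span a two-sided ideal. The quotient $\overline{\mathcal H}$ has a basis $(o_p)$, indexed by the paths of length at most $N$.

Let $p_1$ and $p_2$ be composable paths of length at most $N$. By (a), the only basis element that can occur in $o_{p_2}o_{p_1}$ is $o_{p_2p_1}$. So this product is zero if $p_2p_1$ has length greater than $N$. Otherwise, by (b), at least one term of \eqref{eq:product} equals $o_{p_2p_1}$, and its total coefficient is a positive rational number.

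Consider the algebra map $\ku\Delta\to\overline{\mathcal H}$ that sends each trivial path or arrow $p$ to $o_p$. It sends a path $p$ of length at most $N$ to a nonzero multiple of $o_p$, and longer paths to zero. Therefore $\overline{\mathcal H}\simeq\ku\Delta_{\le N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:univ}]
By Gabriel's theorem, the basic algebra $\Lambda_0$ of $\Lambda$ is a quotient of some $\ku\Delta_{\le N}$. Let $\epsilon_v\in\Lambda_0$ be the images of the trivial paths. There are multiplicities $m_v$ such that $\Lambda$ is the algebra of block matrices whose $(w,v)$ block has size $m_w\times m_v$ and entries in $\epsilon_w\Lambda_0\epsilon_v$. By Theorem \ref{path}, $\Lambda$ is a quotient of $\End(E)$ for $E=\bigoplus_vT_v^{\oplus m_v}$. This object is projective, hence injective.

If $\Lambda$ is local, write $\id_E$ as a sum of primitive orthogonal idempotents. One of them maps to $1\in\Lambda$, and we replace $E$ by its image.
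\end{proof}

\begin{remark}
The guiding principle of \cite{ACE} is that a co-Frobenius Hopf algebra should be finite over something cosemisimple. The category $\U$ does satisfy a categorical form of this principle. Composition with $W\mapsto\F G\otimes W$ is an exact faithful functor from $\U$ to the semisimple category $\Lin(\Vect_\F)$. It sends $h_X$ to the object attached to the underlying space of $X$, and it is a symmetric tensor functor. Its left adjoint sends $h_W$ to $h_{\F G\otimes W}$, so it preserves finite length. Thus finiteness over a semisimple category does not by itself bound the coradical filtration.
\end{remark}

\section{An example in positive characteristic}\label{sec:positive}

In this section the characteristic of $\ku$ is arbitrary until the last theorem. We first recall the two categories that we need from \cite{HS,HSS1,HSS2}.

Let $G$ be the group of orientation preserving homeomorphisms of the circle $\mathbb S$. Let $H$ be the stabilizer of a point $\infty$, acting on $\mathbb R=\mathbb S\setminus\{\infty\}$. Denote by $\mathbb S^{\{n\}}$ the set of cyclically ordered $n$-tuples of distinct points of $\mathbb S$, and by $\mathbb R^{(n)}$ the set of increasing $n$-tuples in $\mathbb R$. For $n=0$ both are a point.

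The objects of $\T$ are the $G$-sets isomorphic to finite disjoint unions of the $\mathbb S^{\{n\}}$. A morphism $X\to Y$ is a $G$-invariant function $Y\times X\to\ku$, and
\[
(K'K)(z,x)=\int_YK'(z,y)K(y,x)\,dy.
\]
The integral is taken with respect to the Euler characteristic with compact supports. So a point has measure $1$, an open arc has measure $-1$, and a half-open arc has measure $0$. With the cartesian product, $\T$ is a rigid symmetric monoidal category, in which every object is self-dual and the Hom spaces are finite dimensional.

Define $\Sc$ in the same way from $H$ and the sets $\mathbb R^{(n)}$. Its Karoubi envelope is the Delannoy category. We use that \emph{this category is semisimple over every field, and $\mathbb R$ has length three in it}; see \cite[Theorem 13.2]{HS} and \cite[1.1 and 1.3]{HSS1}.

Let $\omega:\T\to\Sc$ be the restriction functor, and let $\Pc\subset\T$ consist of the disjoint unions of sets $\mathbb S^{\{n\}}$ with $n\geq1$. This subcategory is stable under duals and under tensoring with objects of $\T$.

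\begin{lemma}\label{circlehyp}
These data satisfy \textup{(H1)--(H3)}.
\end{lemma}

\begin{proof}
For $W\in\Sc$ put $\Ind W=G\times_HW$. It is fibered over $\mathbb S$, with fiber $W$ over $\infty$, and $\Ind\mathbb R^{(n)}=\mathbb S^{\{n+1\}}$. An $H$-invariant function on $W'\times W$ extends uniquely to a $G$-invariant function on $\Ind W'\times\Ind W$ supported on pairs with the same image in $\mathbb S$. This makes $\Ind$ a functor, with essential image $\Pc$.

Restricting functions to the fiber over $\infty$ gives natural bijections
\[
\Hom_\T(\Ind W,X)\simeq\Hom_\Sc(W,\omega X),\qquad\Hom_\T(X,\Ind W)\simeq\Hom_\Sc(\omega X,W).
\]
This is (H1). The isomorphism of $G$-sets $X\times\Ind W\simeq\Ind(\omega X\times W)$ carries $K\otimes\id$ to $\Ind(\omega K\otimes\id)$ for every morphism $K$. This gives (H2), and (H3) is clear.
\end{proof}

Let $\mathcal D$ be the resulting symmetric Frobenius tensor category; it is the circular Delannoy category. Here $\omega P_0=\{\infty\}\sqcup\mathbb R$, so $\ell(E(\one))\le4$ by Theorem \ref{criterion}. The next proof uses the products of half-open arcs that generate the standard modules of \cite{HSS2}.

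\begin{proposition}\label{cyclic}
For every $n\geq1$, the group algebra $\ku[\Z/n]$ is a quotient of $\End_\T(\mathbb S^{\{n\}})$.
\end{proposition}

\begin{proof}
The algebra $\End_\T(\mathbb S^{\{n\}})$ acts by $(K\phi)(y)=\int K(y,x)\phi(x)\,dx$ on the functions on $\mathbb S^{\{n\}}$ that are invariant under the stabilizer of some finite set of points. Choose cyclically ordered arcs $I_i=[a_i,b_i)$, $i\in\Z/n$, with disjoint closures. For $s\in\Z/n$ let $\phi_s$ be the characteristic function of
\[
B_s=I_{s+1}\times\dots\times I_{s+n}\subset\mathbb S^{\{n\}}.
\]
The sets $B_s$ are disjoint, so the $\phi_s$ are linearly independent. We compute $(K\phi_0)(y)$.

Suppose that some $I_i$ contains no coordinate of $y$. Then $K(y,x)$, for $x\in B_0$, does not depend on $x_i$. Since $I_i$ has measure $0$, the integral vanishes.

Otherwise each $I_i$ contains exactly one coordinate $y_i'$ of $y$, and $y\in B_s$ for a unique $s$. Decompose
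\[
I_i=[a_i,y_i')\sqcup\{y_i'\}\sqcup(y_i',b_i).
\]
The three pieces have measures $0$, $1$ and $-1$, also when the first is empty. The function $K(y,-)$ is constant on each product of pieces. Hence
\[
(K\phi_0)(y)=\sum_{L\subseteq\Z/n}(-1)^{|L|}K(y,x^L),
\]
where $x^L_i=y_i'$ for $i\notin L$ and $x_i^L\in(y_i',b_i)$ for $i\in L$. The $G$-orbit of $(y,x^L)$ depends only on $s$ and $L$. So this sum is a scalar $c_s(K)$ that depends neither on $y\in B_s$ nor on the arcs.

Thus $K\phi_0=\sum_sc_s(K)\phi_s$. Renumbering the arcs cyclically, we get $K\phi_m=\sum_sc_s(K)\phi_{m+s}$ for all $m$. The span of the $\phi_m$ is therefore a module, and each $K$ acts on it as an element of $\ku[\Z/n]$ acts on the regular representation. This defines an algebra map $\End_\T(\mathbb S^{\{n\}})\to\ku[\Z/n]$. It is surjective, because the graph of the cyclic shift of coordinates maps to a generator of $\Z/n$.
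\end{proof}

The following result completes the proof of Theorem \ref{th:main}.

\begin{theorem}
Suppose that $\ku$ has characteristic $p>0$. Then $\mathcal D$ is a symmetric Frobenius tensor category with $\ell(E(\one))\leq4$, and for every $m$ it has an injective object of Loewy length at least $p^m$.
\end{theorem}

\begin{proof}
Take $n=p^m$ and $E=h_{\mathbb S^{\{n\}}}$. By Theorem \ref{criterion} and Proposition \ref{cyclic}, $E$ is projective and $\End(E)$ maps onto $\ku[\Z/n]\simeq\ku[x]/(x^n)$. Hence $\ell\ell(E)\geq n$ by \eqref{eq:loewy}.
\end{proof}

\end{document}
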